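\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Pow}{\mathcal P}
\newcommand{\Pfin}{\mathcal P_{\mathrm{fin}}}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Rat}{\operatorname{Rat}}

\title{Reconstructing Monoids from Their Rational Subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(\Rat(S)\) be the semigroup of nonempty rational subsets of a semigroup \(S\) under setwise multiplication. We prove that if \(M\) is a monoid, \(T\) is a semigroup and \(\Rat(M)\cong\Rat(T)\), then \(M\cong T\). The same holds for countable subsets and, when \(M\) is periodic, for finite subsets. These results follow from one theorem on subsemigroups of power semigroups, which contains the theorem of Damele and Loi on the semigroup of all nonempty subsets and gives a shorter proof of it. The main obstacle in the rational case is that a point cannot always be deleted from a rational set.
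\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The nonempty subsets of a semigroup \(S\) form its \emph{power semigroup} \(\Pow(S)\), with product
\[
XY=\{xy:x\in X,\ y\in Y\}.
\]
It contains the subsemigroup \(\Pfin(S)\) of finite sets and, for each infinite cardinal \(\kappa\), the subsemigroup \(\Pow_{<\kappa}(S)\) of sets of size less than \(\kappa\). It also contains the semigroup \(\Rat(S)\) of \emph{rational} sets. These are built from singletons by finitely many unions, products, and passages to the generated subsemigroup. We regard all these families as multiplicative semigroups only.

The question whether \(\Pow(S)\) determines \(S\) goes back to Tamura and Shafer~\cite{TS}. The answer is negative in general~\cite{Mog}, and Li, Tringali and Wang have recently found finite counterexamples~\cite{LTWfinite}. For monoids it is positive, by a theorem of Damele and Loi~\cite[Theorem~1]{DL}. Less is known for smaller families of subsets; see~\cite{Survey}. Inverse semigroups are determined within their class by their finite subsets~\cite{LiuTringali}. For cancellative semigroups, any union-closed subsemigroup of \(\Pow(S)\) that contains the singletons and is closed under nonempty subsets is sufficient~\cite{LTWcanc}; the commutative case is in~\cite{Tringali}. These results on smaller families rest on the preservation of singletons, which fails for general monoids~\cite[Section~9]{DL}.

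We show that an arbitrary monoid is determined by a small part of its power semigroup. A \emph{power system} on \(S\) is a subsemigroup \(\FF\) of \(\Pow(S)\) that contains all singletons and all sets \(\{a,a^2,\ldots\}\), and satisfies \(X\cup\{x\}\in\FF\) for \(X\in\FF\) and \(x\in S\). We consider two further conditions.
\begin{itemize}
\item[(D)] If \(X\in\FF\) and \(X\setminus\{x\}\) is nonempty, then \(X\setminus\{x\}\in\FF\).
\item[(G)] Every finitely generated subsemigroup belongs to \(\FF\), and every member of \(\FF\) is contained in one.
\end{itemize}

\begin{mainthm}\label{thm:main}
Let \(\FF\) be a power system on a monoid \(M\) and \(\GG\) a power system on a semigroup \(T\). Suppose that both satisfy \textup{(D)} or both satisfy \textup{(G)}, and let \(\Phi:\FF\to\GG\) be an isomorphism. Then \(T\) has an identity, and exactly one isomorphism \(f:M\to T\) satisfies
\begin{align}
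\Phi(\{g\})&=\{f(g)\}&&\text{for every unit }g,\label{eq:unit}\\
\Phi(\{1,a\})&=\{1,f(a)\}&&\text{for every nonunit }a.\label{eq:pair}
\end{align}
Furthermore, \(\Phi(\{r\})=\{f(r)\}\) whenever \(r\) is regular, that is, \(r\in rMr\). If \(E\in\FF\) is a submonoid and its image \(f[E]\) belongs to \(\GG\), then \(\Phi(E)=f[E]\).
\end{mainthm}

The case \(\FF=\Pow(M)\), \(\GG=\Pow(T)\) is the theorem of Damele and Loi. The principal new cases are the following.

\begin{mainthm}\label{thm:cases}
Let \(M\) be a monoid and \(T\) a semigroup. Each of the following implies \(M\cong T\):
\begin{enumerate}
\item[(i)] \(\Rat(M)\cong\Rat(T)\);
\item[(ii)] \(\Pow_{<\kappa}(M)\cong\Pow_{<\lambda}(T)\) for some uncountable cardinals \(\kappa,\lambda\);
\item[(iii)] \(M\) is periodic and \(\Pfin(M)\cong\Pfin(T)\).
\end{enumerate}
\end{mainthm}

By (i), a countable monoid is determined by a countable subsemigroup of its power semigroup. Part (iii) answers the finitary isomorphism problem~\cite[Question~1.1(2)]{Survey} for periodic monoids, in which each element has finitely many powers. Local finiteness is not required.

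\subsection*{The comparison mechanism}
As in~\cite{DL}, we label units by singletons and nonunits by pairs \(\{1,a\}\); pairs also serve as labels for reduced power monoids~\cite{TringaliYan}. The labels place the multiplications of \(M\) and \(T\) on one set, and we must show that the two laws \(ab\) and \(a\star b\) agree.

The proof in~\cite{DL} uses large auxiliary submonoids, such as the one formed by \(1\) and all elements with no right inverse. It also deletes points from unknown infinite sets. Neither operation is available in \(\Rat(M)\). In a Tarski monster group, for example, the only infinite rational subset is the whole group.

Write \(C(a)\) for the submonoid generated by \(a\). We replace the analysis of mixed-power orbits in~\cite{DL} by two equations for the set \(W=\{1,a,ab\}\):
\[
C(a)W=C(a)\{1,ab\},\qquad WC(b)=\{1,a\}C(b).
\]
Together with a uniform treatment of finite cycles, they show that \(ab\) and \(a\star b\) can differ only if one is \(a\) and the other is \(b\). Conditions (D) and (G) are needed in just two places: to recognise idempotent singletons and to exclude this last possibility.

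\subsection*{Organization and scope}
Section~\ref{sec:labels} constructs the labels. Sections~\ref{sec:idempotents} and~\ref{sec:regular} treat idempotents, regular elements and powers. Sections~\ref{sec:cycles} and~\ref{sec:products} compare the remaining products, and Section~\ref{sec:completion} finishes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:applications} proves Theorem~\ref{thm:cases}. Several elementary tests come from~\cite{DL}; they are credited and proved where they occur.

Example~\ref{ex:plane} shows that Theorem~\ref{thm:main}, as stated, fails without the sets \(\{a,a^2,\ldots\}\). Example~\ref{ex:chains} shows that some closure hypothesis is necessary. We do not know whether the theorem holds for all power systems, without (D) or (G).

\section{Recognising cyclic submonoids and pairs}\label{sec:labels}

\subsection{Conventions, the identity and the units}

The hypotheses of Theorem~\ref{thm:main} are in force until the end of Section~\ref{sec:completion}. Unknown sets in equations range over \(\FF\) or \(\GG\), as appropriate. Submonoids contain \(1\), and we often omit the braces around a singleton factor.

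The set \(\Phi(\{1\})\) is an identity for every singleton of \(T\), so each of its points is an identity of \(T\). Thus \(T\) is a monoid and \(\Phi(\{1\})=\{1\}\). If \(XY=YX=\{1\}\), every point of \(X\) is an inverse of every point of \(Y\), so both sets are singletons. Hence~\eqref{eq:unit} defines an isomorphism \(f\) between the groups of units. These observations are standard~\cite{GIT,LiTringali}.

Put \(U_a=\{1,a\}\) and \(C(a)=\{1,a,a^2,\ldots\}\). Every power system on a monoid contains these sets and all nonempty finite sets. Call \(a\) \emph{exceptional} if it is a unit of finite order greater than one, and \emph{ordinary} otherwise. For ordinary \(a\), the only factorisation of \(1\) in \(C(a)\) is trivial. Therefore
\begin{equation}\label{eq:reduced}
XC(a)=C(a)\quad\Longleftrightarrow\quad 1\in X\subseteq C(a).
\end{equation}

\begin{lemma}\label{lem:generated}
\begin{enumerate}
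\item[(a)] If \(\Phi(U_a)=U_b\), then \(\Phi(C(a))=C(b)\).
\item[(b)] If \(g\) is exceptional, then \(\Phi(C(g))=C(f(g))\).
\item[(c)] Suppose \(\Phi(C(x_i))=C(y_i)\) for all \(i\). If the submonoids \(E,E'\) generated by the \(x_i\) and the \(y_i\) belong to \(\FF,\GG\), then \(\Phi(E)=E'\).
\end{enumerate}
\end{lemma}

\begin{proof}
The equation \(C(a)Y=Y\) is equivalent to \(U_aY=Y\), and for exceptional \(a\) it is equivalent to \(aY=Y\). In (c), \(EY=Y\) means that \(C(x_i)Y=Y\) for all \(i\). So in each case the two submonoids \(E,E'\) in question satisfy
\[
EY=Y\quad\Longleftrightarrow\quad E'\Phi(Y)=\Phi(Y),
\]
and likewise on the right. Taking \(Y=\Phi^{-1}(E')\) gives \(\Phi(E)E'=E'\). Taking \(Y=E\) in the right-handed version gives \(\Phi(E)E'=\Phi(E)\).
\end{proof}

\subsection{The image of a pair}

The next proof deletes no points, so it applies to every power system.

\begin{lemma}\label{lem:pairs}
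If \(a\) is ordinary, then \(\Phi(U_a)=U_b\) for an ordinary \(b\).
\end{lemma}

\begin{proof}
Assume \(a\ne1\). Put \(W=\Phi(C(a))\) and \(K=\{k\in T:kW\subseteq W\}\). Since \(W^2=W\), the submonoid \(K\) contains \(W\). By~\eqref{eq:reduced}, \(\Phi\) maps
\[
\mathcal S=\{X\in\FF:1\in X\subseteq C(a)\}
\quad\text{onto}\quad
\mathcal S'=\{Y\in\GG:YW=W\}.
\]
The members of \(\mathcal S'\) are subsets of \(K\), and they include every \(Y\in\GG\) with \(1\in Y\subseteq K\).

\medskip\noindent
\emph{The finite case.} We count as in~\cite[Section~2.2]{DL}. Let \(|C(a)|=n\). Then \(|\mathcal S'|=2^{n-1}\), so \(K\) is finite and \(2^{|K|-1}\le2^{n-1}<2^{|K|}\). Hence \(|K|=n\), and every member of \(\mathcal S'\) contains \(1\). For \(V=\Phi(U_a)\), the sets \(V^0,V,\ldots,V^{n-1}\) are distinct and form an increasing chain in \(K\). This forces \(V=U_b\) for some \(b\). If \(b\) were exceptional, \(\{b\}\) would be a member of \(\mathcal S'\) omitting \(1\).

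\medskip\noindent
\emph{The infinite case: \(W\) is a submonoid.} Let \(C(a)\) be infinite and let \(k\in K\setminus\{1\}\). Then \(N=\Phi^{-1}(C(k))\) is a nontrivial submonoid of \(C(a)\), so \(XN=N\) has infinitely many solutions. The same holds for \(YC(k)=C(k)\), whose solutions are subsets of \(C(k)\). Thus \(C(k)\) is infinite. In particular \(1\) is the only idempotent of \(K\).

For \(x,y\in K\) we have \(U_xU_y=U_yU_x\), because \(\mathcal S\) is commutative. If \(xy\ne yx\), both products therefore lie in \(\{1,x,y\}\). If one is \(1\), the other is idempotent and is also \(1\). Otherwise \(\{xy,yx\}=\{x,y\}\), which gives \(x^2=xyx=x\) and \(x=1\). Both cases are absurd, so \(K\) is commutative.

Suppose \(1\notin W\). Finite products of sets \(C(w)\), \(w\in W\), are submonoids in \(\mathcal S'\). They satisfy the ascending chain condition, since submonoids of \(C(a)\) do and inclusion of submonoids is expressed by \(EF=F\). So \(W\) has a finite set of semigroup generators. Choose a generator \(w\) with \(wK\) maximal. As \(W=W^2\), there are generators \(w',w''\) with \(w\in w'w''K\). Maximality gives \(wK=w'K=w''K\), so \(w=w^2v\) for some \(v\in K\). Now \(wv\) is an idempotent of \(W\), a contradiction. Hence \(1\in W\) and \(W=K\).

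\medskip\noindent
\emph{The infinite case: the generator.} Put \(N=C(a^2)C(a^3)=C(a)\setminus\{a\}\). If \(\Phi^{-1}(C(k))\subseteq N\) for all \(k\in W\), then \(W\Phi(N)=\Phi(N)\), although \(C(a)N\ne N\). So \(a\in\Phi^{-1}(C(b))\) for some \(b\in W\). It follows that \(\Phi(C(a))=C(b)\), and this set is infinite.

Apply this conclusion to the powers of \(a\), and for \(\Phi^{-1}\) to the powers of \(b\). We obtain a permutation \(j\) of the positive integers with \(j(1)=1\) and \(\Phi(C(a^n))=C(b^{j(n)})\). The set \(V=\Phi(U_a)\) satisfies \(1\in V\subseteq C(b)\) and
\begin{equation}\label{eq:residues}
V^iC(b^{j(n)})=C(b)\quad\Longleftrightarrow\quad i\ge n-1.
\end{equation}
The case \(n=2\), \(i=1\) gives \(b\in V\). The equation in~\eqref{eq:residues} then holds for \(i=j(n)-1\). So \(j(n)\ge n\) for all \(n\), and \(j\) is the identity. If \(b^r\in V\) with \(r\ge2\), then \(V^{r-1}C(b^{r+1})=C(b)\), contrary to~\eqref{eq:residues}. Thus \(V=U_b\).
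\end{proof}

\subsection{Two laws on one set}

Lemma~\ref{lem:pairs}, applied to \(\Phi\) and \(\Phi^{-1}\), gives a bijection \(h\) between the ordinary elements with \(\Phi(U_a)=U_{h(a)}\). For a unit \(g\) of infinite order, the equality \(U_g=gU_{g^{-1}}\) shows that \(f(g)\in U_{h(g)}\), so \(h(g)=f(g)\). Thus \(h\) maps the nonunits onto the nonunits, and \eqref{eq:unit}--\eqref{eq:pair} define a bijection \(f:M\to T\). By Lemma~\ref{lem:generated}, \(\Phi(C(a))=C(f(a))\) for every \(a\). This set equals \(f[C(a)]\), because \(x\in C(a)\) is equivalent to \(C(x)C(a)=C(a)\).

Identify \(T\) with the set \(M\) through \(f\), and write \(\star\) for its multiplication. The two laws have the same group of units and the same sets \(C(a)\). The map \(\Phi\) fixes these sets, the singletons of units, and the pairs \(U_a\) with \(a\) ordinary. The laws also have the same idempotents, since these are the ordinary \(e\) with \(U_e^2=U_e\).

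By Lemma~\ref{lem:generated}(c), \(\Phi\) fixes each member of \(\FF\cap\GG\) that is a submonoid in both laws. If \(E,F\) are two such submonoids and \(z\) is ordinary, then
\begin{equation}\label{eq:member}
z\in EF\quad\Longleftrightarrow\quad EU_zF=EF\quad\Longleftrightarrow\quad z\in E\star F.
\end{equation}
This is the membership test of~\cite{DL}. The first equivalence follows from \(1\in E\cap F\) and \(E(EF)F=EF\). For the second, apply \(\Phi\) and use the first in the other law.

Our hypotheses are unchanged if the laws are interchanged or if both are reversed. The words \emph{symmetry} and \emph{duality} refer to these two operations.

\section{Idempotent singletons}\label{sec:idempotents}

We begin with the only consequences of (D) and (G) that will be used. The first is~\cite[Lemma~3.1]{DL}. Each has a dual.

\begin{lemma}\label{lem:D}
Assume \textup{(D)}, and let \(b\) be ordinary and \(X\in\FF\). Then \(xb=x\) for all \(x\in X\) if and only if \(x\star b=x\) for all \(x\in\Phi(X)\).
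\end{lemma}

\begin{proof}
It suffices to show that the first condition holds exactly when the solution set of \(YU_b=X\) is \(\{X\}\). If it holds, any solution \(Y\) lies in \(X\), so \(Y=YU_b=X\). If \(XU_b=X\) and \(xb\ne x\) for some \(x\in X\), then \(X\setminus\{xb\}\) is a second solution.
\end{proof}

\begin{lemma}\label{lem:G}
Assume \textup{(G)}. If \(1\in Z\in\FF\), some point of \(\Phi(Z)\) has a left inverse for \(\star\).
\end{lemma}

\begin{proof}
Take a finitely generated submonoid \(E\supseteq Z\), so that \(EZ=E\). By Lemma~\ref{lem:generated}(c), \(\Phi(E)\) is a submonoid for \(\star\). Hence \(1\in\Phi(E)=\Phi(E)\star\Phi(Z)\).
\end{proof}

\begin{lemma}\label{lem:weak-idempotent}
If \(e\) is idempotent and \(x\) is ordinary, then \(ex\in\{e,x\}\) if and only if \(e\star x\in\{e,x\}\).
\end{lemma}

\begin{proof}
We may assume that \(1,e,x\) are distinct. Then \(ex\ne1\). If \(ex\in\{e,x\}\), the equation \(U_eY=U_eU_x\) has just the two solutions \(U_x\) and \(U_x\cup\{e\}\). Otherwise, adjoining any subset of \(\{e,ex\}\) to \(U_x\) gives four solutions. The number of solutions is preserved by \(\Phi\).
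\end{proof}

\begin{proposition}\label{prop:idempotent}
For every idempotent \(e\), \(\Phi(\{e\})=\{e\}\).
\end{proposition}

\begin{proof}
Under (D), Lemma~\ref{lem:D} and its dual show that \(\Phi\) maps the members of \(\FF\) inside \(eMe\) onto the members of \(\GG\) inside \(e\star M\star e\). Both families are monoids with identity \(\{e\}\), which proves the assertion.

Assume (G) and \(e\ne1\). Put \(X=\Phi^{-1}(\{e\})\) and \(X'=\Phi(\{e\})\). Then \(X^2=X\) and \(U_eX=XU_e=X\). Every general statement about \(X\) below has a symmetric version for \(X'\).

\medskip\noindent
\emph{Step 1: points reproduced by \(X\).} We claim that
\begin{equation}\label{eq:reproduced}
p\in Xp\quad\Longrightarrow\quad Xp=\{p\}\ \text{ and }\ ep=p.
\end{equation}
Let \(Z=X\cup\{1\}\), and use Lemma~\ref{lem:G} to choose \(z\in\Phi(Z)\) with \(z'\star z=1\). From \(ZX=X\) we get \(z\star e=e\), and hence \(z'\star e=e\). Put \(P=\Phi(\{p\})\). Since \(Zp=Xp\), we have \(z\star P\subseteq e\star P\). Multiplying by \(z'\) gives \(P\subseteq e\star P\). As \(e\) is idempotent, \(P=e\star P\), which means \(Xp=\{p\}\). Finally \(ep\in eXp\subseteq Xp\).

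\medskip\noindent
\emph{Step 2: the position of \(e\).} By~\eqref{eq:reproduced} with \(p=1\), the subsemigroup \(X\) omits \(1\). Its points are therefore ordinary. For \(x\in X\), the equality \(XU_x=X\) gives \(e\star x=e\), so \(ex\in\{e,x\}\) by Lemma~\ref{lem:weak-idempotent}. If \(e\notin X\), the inclusion \(eX\subseteq X\) now forces \(eX=X\). Applying \(\Phi\) gives \(\{e\}=X'\star e\subseteq X'\).

By symmetry we may thus assume \(e\in X\). Then~\eqref{eq:reproduced} and its dual give \(Xe=eX=\{e\}\), and so
\[
e\star X'=X'\star e=X'.
\]
If also \(e\in X'\), then \(X'\star e=\{e\}\) by symmetry, and we are done.

\medskip\noindent
\emph{Step 3: an equation with two solutions.} Suppose \(e\notin X'\). In the \(\star\)-subsemigroup \(X'\) choose \(x\) that is idempotent or has infinitely many powers. We have \(e\star x=x\), while \(ex=e\) by the symmetric form of Step~2. The equation
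\[
Y\star U_x=e\star U_x\star U_x\star U_x
\]
has exactly two solutions. They are \(\{e\}\) and \(\{e,x\}\) in the idempotent case, and \(\{e,x\star x\}\) and \(\{e,x,x\star x\}\) in the other. Both satisfy \(e\star Y=Y\).

Hence \(YU_x=XU_x^3\) has exactly two solutions, and both satisfy \(XY=Y\). Adjoining to one solution a point of the other yields a solution. So the two have the form \(Y\) and \(Y\cup\{p\}\), with \(p\notin Y\). From \(p\in X(Y\cup\{p\})=Y\cup Xp\) and~\eqref{eq:reproduced} we get \(ep=p\). But
\[
e(Y\cup\{p\})\subseteq eXU_x^3=\{e\}.
\]
Thus \(p=e\in eY\subseteq XY=Y\), a contradiction.
\end{proof}

\section{Regular elements and powers}\label{sec:regular}

The passage from idempotents to regular elements follows~\cite[Proposition~3.2]{DL}, with Lemma~\ref{lem:weak-idempotent} replacing the use of the submonoid \(\{1\}\cup eM\). We use the standard fact that regularity depends only on the principal left ideal of an element, and likewise only on its principal right ideal.

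\begin{proposition}\label{prop:regular}
The laws have the same regular elements, and \(\Phi\) fixes their singletons. We have \(ab=a\star b\) if one factor is idempotent, and also if \(ab\) and one factor are regular.
\end{proposition}

\begin{proof}
Let \(e\ne1\) be idempotent and \(x\) a nonunit. Then \(y=ex\) is a nonunit, and \(eU_x=eU_y\) gives \(e\star x=e\star y\). By Lemma~\ref{lem:weak-idempotent} this point is \(e\) or \(y\). If it is \(e\), then \(e\star U_y=\{e\}\), so \(eU_y=\{e\}\) and \(y=e\). Thus \(e\star x=ex\) in either case. Dually \(x\star e=xe\).

Let \(r\) be regular, but neither a unit nor an idempotent. Choose \(s\) with \(rsr=r\) and \(srs=s\); it is a nonunit. The sets \(X=\Phi(\{r\})\) and \(Y=\Phi(\{s\})\) satisfy \(X\star Y=\{rs\}\) and \(Y\star X=\{sr\}\). For \(x,x'\in X\) and \(y\in Y\),
\[
(rs)\star x'=x\star y\star x'=x\star(sr).
\]
This point is therefore independent of \(x,y,x'\), and \(X=X\star Y\star X\) is a singleton. Applying \(\Phi\) to \(rU_s=(rs)U_r\) gives \(X\subseteq\{rs,r\}\). Since \(r\ne rs\) and \(\Phi\) fixes \(\{rs\}\), we obtain \(X=\{r\}\). In particular \(r\) is regular for \(\star\).

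Consequently \(ab=a\star b\) whenever \(a,b,ab\) are all regular. This covers the product of an idempotent and a unit. Finally, suppose \(a=asa\) and \(ab\) is regular, and put \(e=sa\). The element \(eb\) is regular, since \(Meb=Mab\). Hence
\[
ab=a(eb)=a\star(eb)=a\star e\star b=a\star b.
\]
A regular right factor is treated dually.
\end{proof}

\begin{lemma}\label{lem:powers}
For every \(a\) and \(n\ge0\), the \(n\)th power of \(a\) is the same in both laws.
\end{lemma}

\begin{proof}
We may assume that \(a\) is a nonunit. Write \(a^{\star n}\) for its powers under \(\star\). If \(C(a)\) is finite, it has a unique idempotent \(e\ne1\), and the laws agree on the group \(H=eC(a)=e\star C(a)\). Put \(i=|C(a)\setminus H|\). In either law the \(n\)th power lies in \(H\) exactly when \(n\ge i\), and it then equals \((ea)^n\). If \(C(a)\) is infinite, put \(i=\infty\).

There is now a permutation \(j\) of \(\{n:1\le n<i\}\) with \(a^n=a^{\star j(n)}\). Apply \(\Phi\) to \(U_{a^n}U_a^{n-1}=U_a^{2n-1}\). The right side contains \(a^{\star n}\), which occurs at no other exponent. The \(\star\)-exponents on the left are \(0,\ldots,n-1\) and \(j(n),\ldots,j(n)+n-1\). Thus \(j(n)\le n\) for all \(n\), and \(j\) is the identity.
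\end{proof}

It follows that \(E_n(a)=\{1\}\cup a^nC(a)\) belongs to \(\FF\cap\GG\) and is a submonoid in both laws. So it is fixed by \(\Phi\) and may be used in~\eqref{eq:member}.

\section{Finite cycles of a translation}\label{sec:cycles}

We locate a point of a cycle by means of a set that reaches every other point. This idea comes from~\cite[Sections~4 and~6]{DL}. The version below uses only cyclic submonoids and finite sets, and covers all multipliers together.

\begin{proposition}\label{prop:cycles}
If \(x\) lies on a cycle of length \(m\ge2\) of the map \(y\mapsto yt\), then \(x\star t=xt\). Consequently each left or right translation has the same cycles of length at least two in both laws.
\end{proposition}

\begin{proof}
Put \(A=C(t)\), and let \(O=xA\) be the cycle. Its points generate the same right ideal. If they are regular, Proposition~\ref{prop:regular} applies. Assume that they are not. Then
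\begin{equation}\label{eq:disjoint}
MO\cap A=\varnothing,\qquad y^kO\cap O=\varnothing\quad(y\in O,\ k\ge1).
\end{equation}
Indeed, \(uy=t^i\) would give \(y=yt^{im}=yt^{i(m-1)}uy\). If \(y^kO\) met \(O\), left multiplication by \(y^k\) would act on \(O\) as a power of the cycle, giving \(y=y^{km}y\). In both cases \(y\) would be regular.

\medskip\noindent
\emph{The underlying set.} For every \(y\in O\) we have \(U_yA=U_xA\), and hence \(U_y\star A=U_x\star A\). Since \(O\) misses \(A\), any two points of \(O\) can be reached from one another by repeated right \(\star\)-multiplication by \(t\). As \(m\ge2\), the set \(O\) lies in a cycle of that map, and by symmetry it is the whole cycle. Thus~\eqref{eq:disjoint} holds in both laws. Write \(\sigma y=yt\) and \(\tau y=y\star t\) for \(y\in O\). If \(m=2\) then \(\sigma=\tau\), so let \(m\ge3\).

\medskip\noindent
\emph{Sets that omit one point.} Put \(F=U_t^{m-2}C(t^m)\) and \(F'=\Phi(F)\). Then \(FA=A=F'\star A\), so \(F'\subseteq A\). Also \(yF=O\setminus\{\sigma^{-1}y\}\) for \(y\in O\). Let \(\mathcal W_y\) be the family of sets \(W\) satisfying
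\[
WA\in\{A,U_xA\},\qquad C(y)W=C(y)F.
\]
The first condition puts \(W\) inside \(A\cup O\). By~\eqref{eq:disjoint}, the second then forces \(W\cap A=F\) and \(W\cap O\subseteq yF\). Conversely, all such sets satisfy both conditions. The same reasoning applies to \(\star\), so
\[
\mathcal W_y=\{F\cup Y:Y\subseteq yF\},\qquad
\Phi[\mathcal W_y]=\{F'\cup Y:Y\subseteq y\star F'\}.
\]
Counting gives \(|y\star F'|=m-1\). Since \(F'\) consists of powers of \(t\), there is an \(r\), independent of \(y\), with \(y\star F'=O\setminus\{\tau^ry\}\). For \(z\in O\), the set \(F\cup\{z\}\) belongs to \(\mathcal W_y\) exactly when \(y\ne\sigma z\). Therefore
\begin{equation}\label{eq:pi}
\Phi(F\cup\{z\})=F'\cup\{\pi z\},\qquad\text{where }\pi=\tau^r\sigma.
\end{equation}

\medskip\noindent
\emph{Comparison of the permutations.} We show that \(\pi\sigma=\tau\pi\). If \(t\) is ordinary, use
\[
(F\cup\{z\})U_t=A\cup\{z,\sigma z\}=(F\cup\{\sigma z\})U_{t^{m-1}}.
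\]
By~\eqref{eq:pi}, this gives \(\pi\sigma z\in\{\pi z,\tau\pi z\}\), and \(\pi\sigma z\ne\pi z\). If \(t\) is exceptional, use \(F^2=A\) to obtain
\[
(F\cup\{z\})Ft=(F\cup\{\sigma z\})F.
\]
The images of the two sides omit from \(O\) exactly the points \(\tau^{r+1}\pi z\) and \(\tau^r\pi\sigma z\), respectively. In both cases \(\pi\sigma=\tau\pi\). This reads \(\tau^r\sigma^2=\tau^{r+1}\sigma\), so \(\sigma=\tau\).
\end{proof}

\section{Products up to an exchange of factors}\label{sec:products}

Call \((a,b)\) \emph{discordant} if \(c=ab\) and \(d=a\star b\) are different. For such a pair put \(A=C(a)\) and \(B=C(b)\). We record three restrictions.

First, \(a\notin B\) and \(b\notin A\), by Lemma~\ref{lem:powers}. Second, \(a\) and \(b\) are ordinary. Indeed, translation by an exceptional element is a permutation of finite order in each law, and the two permutations agree by Proposition~\ref{prop:cycles}. Third, \(c\) and \(d\) are nonunits, since the factors of a unit are regular and Proposition~\ref{prop:regular} would apply. By~\eqref{eq:member},
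\begin{equation}\label{eq:both}
c,d\in AB\cap(A\star B).
\end{equation}

\subsection{Products that are powers of a factor}

\begin{lemma}\label{lem:pure}
If \((a,b)\) is discordant and \(c\) or \(d\) lies in \(A\cup B\), then \(\{c,d\}=\{a,b\}\).
\end{lemma}

\begin{proof}
If \(c=a^r\), then \(a^ib=a^{i+r-1}\) for \(i\ge1\), so \(d\in AB=A\cup B\). By symmetry and duality, both products lie in \(A\cup B\), and it suffices to exclude \(c=a^r\notin\{a,b\}\). Here \(r\ge2\).

We first show that \(c\) equals a higher power of \(a\), using the tail test of~\cite[Section~3]{DL}. Since \(a^rb=a^{2r-1}\), we have
\[
E_r(a)U_aU_b=E_{r+1}(a)U_aU_b.
\]
Applying \(\Phi\) gives \(c\in E_{r+1}(a)\star\{1,a,b,d\}\). So \(c=a^i\) or \(c=a^i\star b\) for some \(i>r\). Consider the second case. If \(d=a^s\), then \(c=a^{i+s-1}\) with \(s\ge1\). If \(d=b^s\), then \(c=b^n\) for \(n=1+i(s-1)\). Iterating \(c=a^{i-r}\star c\star b\) then gives
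\[
c=a^{n(i-r)}\star c\star b^n=a^{n(i-r)+2r}.
\]
Thus \(A\) is finite and \(c\) lies in the group \(H_a\) of eventual powers of \(a\). Let \(e\) be its identity. As \(ea\) and \(c\) are regular, Proposition~\ref{prop:regular} gives
\[
e\star d=(ea)\star b=eab=c\ne d.
\]
Hence \(d\notin H_a\). Also \(d\ne b\), since \(a\star b=b\) would imply \(e\star b=b\).

Suppose \(d\ne a\). The preceding argument then applies to \(d\), and shows that \(d\notin A\) and \(d\in H_b\). If \(e'\) is the identity of \(H_b\), Proposition~\ref{prop:regular} gives \(d=a\star(be')=abe'\in A\), a contradiction.

So \(d=a\). Then \(c=ea\) and \(cb=c\), and \(Y=\{1,a,c\}\) satisfies \(YU_b=U_aU_b\). By~\eqref{eq:reduced}, \(1\in\Phi(Y)\subseteq A\). Consequently
\[
\Phi(Y)\cup\{b\}=\Phi(Y)\star U_b=U_a\star U_b=\{1,a,b\}.
\]
Since \(b\notin A\), we get \(\Phi(Y)=U_a\). This is impossible because \(Y\ne U_a\).
\end{proof}

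\subsection{Mixed products}

\begin{proposition}\label{prop:exchange}
If \(ab\ne a\star b\), then \(\{ab,a\star b\}=\{a,b\}\).
\end{proposition}

\begin{proof}
Let \((a,b)\) be a counterexample. By Lemma~\ref{lem:pure}, \(c,d\notin A\cup B\). By~\eqref{eq:both},
\begin{equation}\label{eq:mutual}
d\in AcB,\qquad c\in A\star d\star B.
\end{equation}

\medskip\noindent
\emph{Step 1: removing cycles.} Define the \emph{left period} of \(x\) as the least \(m\ge1\) with \(a^mx=x\), or as \(1\) if there is none. Define the right period using \(b\). By Proposition~\ref{prop:cycles}, periods do not depend on the law.

We claim that \(c\) and \(d\) have equal periods. By symmetry and duality, it suffices to treat the case in which \(c\) has left period \(m\ge2\). By~\eqref{eq:mutual}, \(a^md=d\), so the left period \(m'\) of \(d\) divides \(m\). If \(m'\ge2\), then \(a^{m'}\star d=d\). If \(m'=1\), then \(ad=d\), and Lemma~\ref{lem:pure} gives \(a\star d\in\{a,d\}\). Write \(c=a^i\star b^j\) with \(i,j\ge1\). The equality \(a\star d=a\) means \(a^2\star b=a\), and would imply
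\[
c=a^{mj}\star c=a^{mj+i-j}\in A.
\]
So \(a^{m'}\star d=d\) in all cases. Now~\eqref{eq:mutual} gives \(a^{m'}\star c=c\), and \(m'=m\).

If the common left period is \(m\ge2\), consider the pair \((a^m,b)\). Its products \(c_0=a^{m-1}c\) and \(d_0=a^{m-1}\star d\) satisfy \(a\star c_0=c\) and \(a\star d_0=d\). They are therefore distinct, and neither is \(a^m\). Thus \((a^m,b)\) is a counterexample with left period \(1\). Make the dual replacement for \(b\) if necessary. It does not change the principal right ideal of the product, so it does not change the left period. We may therefore assume that all periods of \(c\) and \(d\) are \(1\).

\medskip\noindent
\emph{Step 2: the three-point set.} The set \(W=\{1,a,c\}\) satisfies \(AW=AU_c\) and \(WB=U_aB\). Hence \(W'=\Phi(W)\) satisfies
\[
A\star W'=A\cup(A\star c),\qquad W'\subseteq B\cup(a\star B).
\]
Choose \(w\in W'\) with \(c\in A\star w\). Then \(w\notin A\), so \(w\in A\star c\). Since \(c\) has left period \(1\), it follows that \(w=c\). Thus \(c=a\star b^j\), and \(j\ge2\) because \(c\ne a,d\). By~\eqref{eq:member}, \(c\in AE_2(b)\), so
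\begin{equation}\label{eq:return}
c=a^pcb^q\qquad\text{for some }p\ge0,\ q\ge1.
\end{equation}
By symmetry and duality, the same three-point argument gives \(d=ab^{l+1}=a^{k+1}b\) with \(k,l\ge1\). That is, \(d=cb^l=a^kc\). Iterating~\eqref{eq:return}, we obtain
\[
c=a^{pk}cb^{qk}=cb^{pl+qk}.
\]
The last exponent is positive and \(c\) has right period \(1\). So \(cb=c\), and \(d=cb^l=c\), a contradiction.
\end{proof}

\section{Completion of the comparison}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the laws differ. By Proposition~\ref{prop:exchange} and symmetry, there are \(a\ne b\) with
\[
ab=a,\qquad a\star b=b.
\]
Neither element is regular, by Proposition~\ref{prop:regular}. Put \(X=\Phi(\{a\})\). Then \(X\star U_b=X\), whereas \(X\star U_a\ne X\) because \(a^2\ne a\). Choose \(u\in X\) with \(u\star a\notin X\).

\medskip\noindent
\emph{Under condition \textup{(D)}.} Right multiplication by \(b\) fixes \(aU_a\) pointwise. By Lemma~\ref{lem:D}, the same holds for \(X\star U_a\) in the other law. So \(u\star a=u\star a\star b=u\star b=u\), a contradiction.

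\medskip\noindent
\emph{Under condition \textup{(G)}.} We use Proposition~\ref{prop:exchange} repeatedly. First we show that \(v=ba\) equals \(a\). If \(v=b\), then \(a^2=aba=a\), which is excluded. If \(v\notin\{a,b\}\), then \(v=b\star a\), and
\[
av=a^2,\qquad a\star v=v,\qquad vb=v,\qquad v\star b=b^2.
\]
As \(a,b\) are not idempotent, these equalities force \(a^2=v=b^2\). Then \(a=ab^2=a^3\) is regular, which is also excluded. Hence \(ba=a\).

Next, for every \(w\),
\begin{equation}\label{eq:fixes-b}
w\star a\notin\{w,w\star b\}\quad\Longrightarrow\quad w\star b=b.
\end{equation}
If \(wa\ne w\star a\), then \(w\star a=a\), and \(w\star b=w\star a\star b=b\). Otherwise put \(y=wa=w\star a\). Then \(yb=y\) and \(y\star b=w\star b\ne y\), so \(y\star b=b\). This proves~\eqref{eq:fixes-b}.

Since \(u\) and \(u\star b\) lie in \(X\), we may take \(w=u\) and obtain \(b\in X\star b\). Thus \((X\cup\{1\})\star b=X\star b\). Applying \(\Phi^{-1}\) gives
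\[
ZY=aY,\qquad\text{where }Z=\Phi^{-1}(X\cup\{1\}),\quad Y=\Phi^{-1}(\{b\}).
\]
By Lemma~\ref{lem:G} and symmetry, some \(z\in Z\) has a left inverse. By Proposition~\ref{prop:regular}, \(\Phi\) fixes \(\{z\}\), and \(z\) has a left inverse for \(\star\) as well. The latter fact allows us to take \(w=z\) in~\eqref{eq:fixes-b}, so \(z\star b=b\). Now \(zY\subseteq aM\) and \(ba=a\) give \(U_bzY=zY\). Applying \(\Phi\) yields \(U_b\star b=\{b\}\). So \(b\) is idempotent, a contradiction.

\medskip
The laws therefore coincide, which says that \(f\) is an isomorphism. It is determined by \eqref{eq:unit} and~\eqref{eq:pair}. The remaining assertions follow from Proposition~\ref{prop:regular} and Lemma~\ref{lem:generated}(c).
\end{proof}

\section{Applications and the role of the hypotheses}\label{sec:applications}

\subsection{Finite subsets detect periodicity}

The family \(\Pfin(S)\) is a power system precisely when \(S\) is periodic. To allow an arbitrary target in Theorem~\ref{thm:cases}(iii), we need the following result.

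\begin{proposition}\label{prop:periodic}
Let \(M,T\) be monoids and \(\Theta:\Pfin(T)\to\Pfin(M)\) an isomorphism. If \(M\) is periodic, so is \(T\).
\end{proposition}

\begin{proof}
Suppose \(s\in T\) has infinitely many powers. For a finite set \(I\) of nonnegative integers containing \(0\), put \(P_I=\Theta(\{s^i:i\in I\})\). Then \(P_IP_J=P_{I+J}\). Applying \(\Theta^{-1}\) shows that the solutions of \(YP_J=P_L\) are exactly the \(P_I\) with \(I+J=L\). The solution set of any system of such equations is closed under unions, and contains every set lying between two of its members. In particular, if there are exactly two solutions, they differ by one point.

\medskip\noindent
\emph{Points attached to exponents.} Write \([i,j]\) for an interval of integers, and fix \(n\ge3\). The equation \(I+[0,n-1]=[0,2n-1]\) describes the cube of sets \(I\) with \(\{0,n\}\subseteq I\subseteq[0,n]\). For \(0<j<n\) put
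\[
J_j=[0,n-1]\cup\{2n-j\}\cup[2n+1,3n].
\]
On the cube, \(I+J_j\) is \([0,4n]\) if \(j\in I\), and is \([0,4n]\setminus\{2n\}\) otherwise. Every face of the cube is therefore described by a system of equations. Consequently \(P_I\) changes by one point along each edge. Opposite edges of a square change the same point, since its four vertices have distinct images. So direction \(j\) corresponds to a single point \(p_{n,j}\in M\), and \(p_{n,1},\ldots,p_{n,n-1}\) are distinct.

To determine the orientation, let \(0<j<n-1\) and consider the four vertices containing \([0,n]\setminus\{j,j+1\}\). Their images are obtained from one set \(Y\) by adjoining the subsets of \(\{p_{n,j},p_{n,j+1}\}\). The further equation \(I+\{0,1\}=[0,n+1]\) excludes just the smallest vertex. By the closure properties of solution sets, the excluded image must be \(Y\). Thus, throughout the cube,
\begin{equation}\label{eq:cube}
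p_{n,j}\in P_I\quad\Longleftrightarrow\quad j\in I\qquad(0<j<n).
\end{equation}

\medskip\noindent
\emph{Their products.} Let \(0<i,j<n/2\), and put \(N=\{0,n\}\), \(I=N\cup\{i\}\), \(J=N\cup\{j\}\). Then
\[
P_{I+J}=P_{N+J}\cup P_{I+N}\cup\{p_{n,i}p_{n,j}\}.
\]
The integer \(i+j\) lies in \(I+J\), but not in \(N+J\) or \(I+N\). By~\eqref{eq:cube} for \(2n\), we get \(p_{n,i}p_{n,j}=p_{2n,i+j}\). In particular \(p_{5,1}\) and \(p_{5,2}\) commute. By induction on \(k\), the subsemigroup they generate contains the distinct points \(p_{5\cdot2^k,i}\) for \(2^k\le i\le2^{k+1}\). It is therefore infinite. This is impossible for two commuting elements of a periodic monoid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cases}]
The family \(\Rat(S)\) is a power system containing all finitely generated subsemigroups. A rational expression involves finitely many points, so (G) holds. For uncountable \(\kappa\), the family \(\Pow_{<\kappa}(S)\) is a power system satisfying (D). Theorem~\ref{thm:main} now gives (i) and (ii). In (iii), \(T\) is a monoid by the first observation of Section~\ref{sec:labels}, and it is periodic by Proposition~\ref{prop:periodic}. Both finitary power semigroups are then power systems satisfying (D), and Theorem~\ref{thm:main} applies.
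\end{proof}

\subsection{Two examples}

\begin{example}[Omitting the infinite cyclic submonoids]\label{ex:plane}
This example uses normalisation by translations, as in Rago's work on reduced power monoids~\cite{Rago}. Let \(M\) be the additive monoid \(\NN_0^2\). For a nonempty finite \(X\subseteq\ZZ^2\), let \(\mu(X)\) be its coordinatewise minimum, so that \(\mu(X+Y)=\mu(X)+\mu(Y)\). Each \(g\in\mathrm{GL}_2(\ZZ)\) gives an automorphism
\[
X\longmapsto gX-\mu(gX)+\mu(X)
\]
of \(\Pfin(M)\), whose inverse comes from \(g^{-1}\). If \(g(1,0)=(1,-1)\), it sends \(\{(0,0),(1,0)\}\) to \(\{(0,1),(1,0)\}\). So no map \(f\) satisfies~\eqref{eq:pair}, although \(\Pfin(M)\) is closed under adjoining and deleting points.
\end{example}

\begin{example}[Omitting the closure hypotheses]\label{ex:chains}
Choose a bijection \(\mathbb R\to\mathbb R\setminus\{0\}\) whose graph is dense in the plane. It gives a set \(\Omega\) with two nonisomorphic linear orders \(\le_1,\le_2\), such that any two nonempty open intervals, one for each order, have infinite intersection. Adjoin a common greatest element \(1\), and let \(M_i\) be \(\Omega\cup\{1\}\) with the minimum for \(\le_i\) as product. Then \(M_1\not\cong M_2\).

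Let \(L\) be the semigroup, under union, of the sets
\[
S=F\cup\{s:s\ge_1x_1\}\cup\{s:s\ge_2x_2\},
\]
where \(F\subseteq\Omega\) is finite and \(x_1,x_2\in\Omega\cup\{1\}\). By the intersection property, \(x_i\) is the \(\le_i\)-least element whose upper set for \(\le_i\) lies in \(S\). So \(S\) determines \(x_1\) and \(x_2\), and we may define
\[
\varphi_i(S)=\{s\in S:s\le_ix_i\}.
\]
This set has maximum \(x_i\) and determines \(S\). If subsets \(Y,Y'\) of \(M_i\) have maxima \(x\le_ix'\), then \(YY'=Y'Y=\{s\in Y\cup Y':s\le_ix\}\). Hence \(\varphi_i\) embeds \(L\) in \(\Pow(M_i)\). Taking \(x_{3-i}=1\) shows that its image contains \(\Pfin(M_i)\), which equals \(\Rat(M_i)\). Thus two nonisomorphic monoids can have isomorphic semigroups of subsets, each containing all the rational sets.
\end{example}

\end{document}
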